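\documentclass[letterpaper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{\mathcal{F}}
\newcommand{\Fnz}{\mathcal{F}_{\mathrm{nz}}}
\newcommand{\piv}{\operatorname{piv}}

\title{Updating zigzag representatives by transpositions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dey, Hou, and Morozov recently showed that the $R=DV$ decomposition encoding
the representatives of a zigzag filtration can be updated in linear time after
a switch and in quadratic time after a contraction or an expansion. Their proof
develops separate algorithms for the two operations that change the adjacency
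of cells. We give a short proof, over any field, in which these algorithms are
not needed. Vineyard transpositions can carry any row of a matrix to the top and
any column to the right end, where it can be discarded. Insertion takes the
opposite route. Every contraction or expansion consists of at most twelve such
deletions and insertions.
\end{abstract}

\section{Introduction}

Representatives locate the features that a zigzag barcode records. When the
filtration changes locally, one would like to repair them without starting over.
A zigzag filtration of length $m$ can be converted into an ordinary
one~\cite{DH22}, and its representatives can be extracted from a decomposition
$R=DV$ of the resulting boundary matrix~\cite{DHM25}. The task is therefore to
maintain this decomposition. Dey, Hou, and Morozov~\cite{DHM26} do so for eight
elementary operations, spending $O(m)$ time on a switch and $O(m^2)$ time on a
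contraction or an expansion. For barcodes, these bounds were obtained earlier by
Dey and Hou~\cite{DH24}.

In~\cite{DHM26}, six operations are settled with the transposition algorithm of
Cohen-Steiner, Edelsbrunner, and Morozov~\cite{CEM06}. The other two, outward
contraction and outward expansion, merge two cells or split one, and so may
alter the boundaries of linearly many cells. It was left unclear
in~\cite{DH24} whether transpositions could handle this \emph{adjacency change},
and~\cite{DHM26} adds new algorithms for it. The contraction is treated by an
elimination along a Pareto front followed by a cascade of column sums. The
expansion is treated by analyzing pivots under the splitting of a row, followed
by another Pareto elimination. Both distinguish three homological degrees, and
the expansion needs a further argument over general fields.

In this paper, we show that the transposition algorithm is enough. The usual way
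to remove a cell is to move it to the end of the filtration, which sends its
column to the right and its row \emph{down}. This fails if the cell has cofaces.
We send the column to the right and the row \emph{up}. The matrices along the
way need not describe a filtration, but transpositions work for every matrix.
Moreover, both the last column and the first row can be dropped from a reduced
decomposition, whatever their entries are. We can thus delete the few cells that
an operation involves and insert their replacements, without examining how the
adjacency changes. One argument covers all four contractions and expansions, in
all degrees and over all fields.

The individual matrix steps are known. Proposition~\ref{prop:swap} is the
algorithm of~\cite{CEM06} with rows and columns transposed separately, as they
are in the work of Lesnick and Wright~\cite{LW25}; we include a full proof. Luo
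and Nelson~\cite{LN24} discard trailing columns of boundary matrices. For
coboundary matrices, they discard leading rows and insert a row $w$ by forming
$wV$. Their updates require that no face of a retained cell be deleted, and they
finish with a general reduction pass. The removal algorithms
of~\cite{GL,CGLNR} likewise delete a simplex only together with its cofaces. Our
contribution is the observation that, once the intermediate matrices are allowed
to be arbitrary, these steps prove the main theorem of~\cite{DHM26}. The proof
of the update bounds is self-contained. For reading representatives off the
updated matrices we cite~\cite{DHM25}, as does~\cite{DHM26}.

\section{Background}

\paragraph{Zigzag filtrations and representatives.}
Fix a field $\Bbbk$, whose operations take constant time. A
\emph{simplex-wise zigzag filtration} is a sequence of simplicial complexes
\[
\F:\ \varnothing=K_0\leftrightarrow K_1\leftrightarrow\cdots
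\leftrightarrow K_m=\varnothing
\]
in which every arrow inserts or deletes one simplex. Its homology over $\Bbbk$
is a direct sum of interval modules~\cite{CdS10}, whose intervals are the
\emph{bars}. A \emph{representative} of a bar $[b,d]$ consists of a cycle in
each $K_i$, $b\le i\le d$, whose class generates the summand of that bar at
index $i$.

\paragraph{Matrix notations.}
The \emph{pivot} $\piv(x)$ of a column $x$ is the index of its lowest non-zero
entry. Rows are numbered from $1$ at the top, and $\piv(0)=0$. Let $A$ be any
matrix, possibly rectangular. A decomposition $R=AV$ is \emph{valid} if $V$ is
unit upper-triangular, and \emph{reduced} if in addition no two non-zero columns
of $R$ share a pivot. A \emph{column addition} adds a multiple of one column to
a later column, in both $R$ and $V$; it preserves validity.

We store matrices as arrays and keep a list of the pivots of $R$. If $A$ has at
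most $n$ rows and at most $n$ columns, then each of the following takes $O(n)$
time: a column addition, an exchange of two rows or two columns, the
recomputation of one pivot, and a search for the columns with a given pivot.

\subsection{Update operations}

The eight operations of~\cite{DH24,DHM26} turn one simplex-wise zigzag
filtration into another.

A \emph{switch} exchanges two consecutive arrows on distinct simplices, provided
that the result is a filtration. It is \emph{forward} if both arrows are
insertions and \emph{backward} if both are deletions. It is \emph{outward} if it
moves a deletion ahead of an insertion, and \emph{inward} in the reverse case.

An \emph{inward} or \emph{outward contraction} replaces a segment
\begin{equation}\label{eq:segment}
K_{i-1}\xhookrightarrow{\ \sigma\ }K_i\xhookleftarrow{\ \sigma\ }K_{i+1}
\qquad\text{or}\qquad
K_{i-1}\xhookleftarrow{\ \sigma\ }K_i\xhookrightarrow{\ \sigma\ }K_{i+1},
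\end{equation}
respectively, by the single complex $K_{i-1}=K_{i+1}$. The inverse operations
are the \emph{inward} and \emph{outward expansions}.

\subsection{Conversion to a non-zigzag filtration}\label{sec:conversion}

We recall the construction of~\cite{DH22}. An \emph{occurrence} of a simplex is
an insertion of it in $\F$ together with its next deletion. There are $m/2$
occurrences. The ordinary filtration $\Fnz$ has $m+1$ cells, in the following
order: a vertex $\omega$; the occurrences $a$, in order of insertion; and their
cones $\hat a$, in reverse order of deletion.

Orient the simplices by a fixed order on the vertices, and let $[\rho:\tau]$ be
the coefficient of $\rho$ in the simplicial boundary of $\tau$. If $a$ is an
occurrence of $\rho$ and $b$ is an occurrence of $\tau$, the coefficient of $a$
in $\partial b$ is
\begin{equation}\label{eq:entry}
\begin{cases}
[\rho:\tau] & \text{if $a$ is inserted before $b$ and deleted after $b$},\\
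0 & \text{otherwise}.
\end{cases}
\end{equation}
No other cells appear in $\partial b$. For cones, $\partial\hat b=b-\omega$ if
$b$ is a vertex, and $\partial\hat b=b-\widehat{\partial b}$ otherwise, where
coning is extended linearly. Let $D$ be the matrix of $\partial$ in the order of
$\Fnz$.

We maintain a reduced decomposition $R=DV$. As usual, it may be stored degree by
degree, as $R_q=D_qV_q$, where the block $D_q$ has the $q$-cells as columns and
the $(q-1)$-cells as rows. Below we only insert, delete, or exchange adjacent
rows and columns of $D$. Each such step either leaves all blocks unchanged or is
a step of the same kind on one block. The proofs therefore apply to both forms.

\paragraph{Retrieving representatives.}
The following published result turns the decomposition into representatives. It
plays no part in the updates.

\begin{theorem}[\cite{DHM25}]\label{thm:extract}
From any reduced decomposition for $\Fnz$, one can compute an \emph{apex
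representative} of a given $q$-dimensional bar of $\F$ in $O((q+1)\,m\log m)$
time. After this preprocessing, the zigzag representative of the bar can be
retrieved in $O(\log m+C)$ time, where $C$ is the output size.
\end{theorem}

\section{Switches}\label{sec:switch}

\begin{proposition}\label{prop:swap}
Let $A$ be any matrix with at most $n$ rows and at most $n$ columns. A reduced
decomposition $R=AV$ can be updated in $O(n)$ time when two adjacent rows, or
two adjacent columns, of $A$ are exchanged.
\end{proposition}

\begin{proof}
Let $P$ be the permutation matrix of the exchange.

\emph{Rows $i$ and $i+1$.} The decomposition $PR=(PA)V$ is valid. Pivots outside
$\{i,i+1\}$ do not move, and pivots in this set stay in it. Hence a collision
can only occur between the two columns that had pivots $i$ and $i+1$. Their
restrictions to these two rows were linearly independent, and they remain so. If
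the pivots collide, cancel the pivot of the later column by a column addition
from the earlier one. The restriction of the later column stays non-zero, so the
two pivots are again $i$ and $i+1$ in some order.

\emph{Columns $j$ and $j+1$.} Let $x,y$ be these columns of $R$, and let
$c=V[j,j+1]$. Add $-c$ times column $j$ to column $j+1$. Now $V[j,j+1]=0$, so
$PVP$ is unit upper-triangular and we may pass to the valid decomposition
$RP=(AP)(PVP)$. Columns $j$ and $j+1$ of $RP$ are
\[
y-cx\qquad\text{and}\qquad x.
\]
If $c=0$ or $\piv(x)<\piv(y)$, their pivots are $\piv(y)$ and $\piv(x)$.
Otherwise $c\neq0$, and either $\piv(x)>\piv(y)$ or $x=y=0$, because the given
decomposition was reduced. Then add $c^{-1}$ times column $j$ to column $j+1$.
The columns become $y-cx$ and $c^{-1}y$, with pivots $\piv(x)$ and $\piv(y)$. In
both cases the pivots are the original ones up to order, so the decomposition is
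reduced.

Each exchange uses at most two column additions and recomputes at most two
pivots, which takes $O(n)$ time.
\end{proof}

\paragraph{Outward/inward switch.}
The occurrences, the order of their insertions, and the order of their deletions
all stay the same. Hence $D$ stays the same, and there is nothing to update.

\paragraph{Forward/backward switch.}
Two consecutive cells of $\Fnz$ trade places. Since both orders of the two
arrows give filtrations, neither simplex is a face of the other, and no
coefficient in~\eqref{eq:entry} changes. Thus $D$ undergoes one exchange of
adjacent rows and one of adjacent columns. Proposition~\ref{prop:swap} performs
them in $O(m)$ time.

\section{Contractions and expansions}

\subsection{Changes on the boundary matrix}

\begin{observation}\label{obs:common}
Let $\F^*$ arise from $\F$ by an inward or outward contraction, and let $D^*$
and $D$ be the boundary matrices of their conversions. One obtains the same
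matrix by deleting the rows and columns of at most four cells from $D$, and
those of at most two cells from $D^*$.
\end{observation}

\begin{proof}
In $\F$, set aside the one or two occurrences of $\sigma$ that use an arrow
of~\eqref{eq:segment}. In the outward case, also set aside the occurrence in
$\F^*$ into which they merge. The remaining occurrences are the same in $\F$ and
$\F^*$, with the same order of insertions and the same order of deletions. By
Section~\ref{sec:conversion}, these data determine both the order of and the
matrix entries among $\omega$, the remaining occurrences, and their cones. So it
suffices to delete the occurrences set aside and their cones.
\end{proof}

\subsection{Update for one row or column}

\begin{proposition}\label{prop:edit}
Let $A$ be any matrix with at most $n$ rows and at most $n$ columns. A reduced
decomposition $R=AV$ can be updated in $O(n^2)$ time when an arbitrary row or
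column is deleted from $A$, or inserted into $A$ at any position.
\end{proposition}

\begin{proof}
By Proposition~\ref{prop:swap}, a row or column can be moved to any position in
$O(n^2)$ time. We do this before a deletion or after an insertion, so only the
first row and the last column need to be considered.
\begin{itemize}
\item \emph{Deleting the first row.} Delete the first row of $R$ and keep $V$. A
column with its pivot in this row becomes zero. Every other non-zero column
keeps its pivot entry.

\item \emph{Deleting the last column.} Delete the last column of $R$, and the
last row and column of $V$. Since $V$ is upper-triangular, the other columns of
$R$ do not involve the last column of $A$, and $R=AV$ still holds.

\item \emph{Inserting a first row $w$.} Put the row $wV$ on top of $R$. Columns
that were non-zero keep their pivot entries. Columns with their pivot in the new
row have no other non-zero entry, so the leftmost of them clears each of the
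others by one column addition.

\item \emph{Inserting a last column $u$.} Append $u$ to $R$, and replace $V$ by
$\left(\begin{smallmatrix}V&0\\0&1\end{smallmatrix}\right)$. While the last
column is non-zero and shares its pivot with an earlier column, cancel this
pivot by a column addition, as in the standard reduction~\cite{ELZ02}. The pivot
decreases each time.
\end{itemize}
Each case yields a reduced decomposition, using at most $n$ column additions and
at most one vector--matrix product. This takes $O(n^2)$ time, including the
copying of the arrays.
\end{proof}

We arrive at the main theorem of~\cite{DHM26}.

\begin{theorem}\label{thm:main}
Let $\F$ be a simplex-wise zigzag filtration of length $m$. Over any field, a
reduced decomposition $R=DV$ for $\Fnz$ can be updated in $O(m)$ time after any
switch, and in $O(m^2)$ time after any contraction or expansion. For each bar of
the new filtration, the zigzag representative can then be extracted from the
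apex representative in $O(\log m+C)$ time, where $C$ is the output size.
\end{theorem}

\begin{proof}
Section~\ref{sec:switch} handles the switches. For a contraction or an
expansion, delete rows and columns of the old boundary matrix to reach the
common matrix of Observation~\ref{obs:common}. Then insert the missing rows and
columns of the new boundary matrix. At most six cells are involved, so we apply
Proposition~\ref{prop:edit} at most twelve times, with $n=m+3$. The inserted
rows and columns have $O(m)$ entries in total. By~\eqref{eq:entry} and the cone
formulas, each entry is found in $O(m)$ time by comparing positions of arrows
and two sorted vertex lists. The total time is $O(m^2)$.

The resulting decomposition is reduced, so Theorem~\ref{thm:extract} gives the
last claim.
\end{proof}

\begin{remark}
The extraction bound has the same meaning as in~\cite{DHM26}, where it is also
taken from Theorem~\ref{thm:extract}. In both papers it excludes the
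preprocessing that computes the apex representative of the requested bar.
\end{remark}

\section{Conclusion}

An outward contraction or expansion can change the boundaries of many cells, but
all of these changes lie in the rows and columns of a few cells. Deleting those
rows and columns may destroy the chain complex: a triangle can be left with two
edges in its boundary. This does no harm, since
Propositions~\ref{prop:swap} and~\ref{prop:edit} never use $\partial\partial=0$.
For the same reason, any modification of an $m\times m$ boundary matrix that is
confined to $k$ rows and columns can be processed in $O(km^2)$ time.

\end{document}
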